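\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MCG}{\mathrm{Mod}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Loxodromic products of multitwists]{Loxodromic products of multitwists via the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ and $\beta$ be multicurves on an infinite-type surface $S$ that cut out a $2m$-gon around a marked point $p$. Morales and Valdez proved, under filling and boundedness assumptions, that every positive word in $T_\alpha$ and $T_\beta^{-1}$ containing both letters is loxodromic of weight $m$ on the loop graph $L(S;p)$. We give a short proof based on the order of points on the circle at infinity. It uses no flat structure, foliation or train track, and it shows that the filling and boundedness assumptions can be dropped.
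\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of infinite type with a marked point $p$, which we also regard as a puncture. The mapping class group $\MCG(S;p)$ acts on the loop graph $L(S;p)$, which is Gromov-hyperbolic. Bavard and Walker \cite{BW} attached a positive integer, the \emph{weight}, to each loxodromic element of this action. They showed that a subgroup containing loxodromics of two different weights has an infinite-dimensional space of non-trivial quasimorphisms. Sources of loxodromic elements include:
\begin{enumerate}
\item Bavard's example on the plane minus a Cantor set \cite{Ba};
\item pseudo-Anosov maps of finite-type subsurfaces containing $p$ \cite{BW};
\item the elements built from shift maps by Abbott, Miller and Patel \cite{AMP}, and related ones whose weights were computed by Abbott and Pham \cite{AP};
\item the products of multitwists of Morales and Valdez \cite{MV}, which carry the constructions of Thurston \cite{Th} and Penner \cite{Pe} over to infinite type.
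\end{enumerate}
This note concerns the last family. We prove the following statement.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be multicurves in minimal position in $S\setminus\{p\}$. Suppose that the component of $S\setminus(\alpha\cup\beta)$ containing $p$ is a disc with $2m$ sides, $m\geq1$. Let $f\in\MCG(S;p)$ be a positive word in $T_\alpha$ and $T_\beta^{-1}$ in which both letters occur, where $T_\alpha$ and $T_\beta$ are the right multitwists. Then $f$ acts loxodromically on $L(S;p)$ and has weight $m$.
\end{theorem}

\begin{remark}
This contains the main theorem of Morales and Valdez \cite[Theorem 1.1]{MV}. They assume in addition that $\alpha\cup\beta$ fills $S$, that the number of intersection points on each curve is uniformly bounded, and that the number of sides of the complementary regions is uniformly bounded. Note that multicurves which avoid $p$ and are in minimal position in $S$ are also in minimal position in $S\setminus\{p\}$.
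\end{remark}

\emph{About the proof of Theorem~\ref{thm:main}}. The only earlier proof we know is that of \cite{MV}. It builds a flat structure from a positive eigenfunction on an infinite graph. It then proves that the separatrices of the invariant foliations are dense, using an orientation double cover and Hooper's theorems on saddle connections and conservativity \cite{Ho}. Finally it straightens the separatrices to hyperbolic geodesics and shows that these form cliques.

We work instead with one increasing homeomorphism $F$ of $\R$, the boundary map of a lift of $f$. The sides of the polygon around $p$ give a row of intervals, mapped into themselves alternately by $F$ and by $F^{-1}$. A counting argument (Lemma~\ref{lem:count}) shows that each interval contains just one fixed point. Each fixed point defines a geodesic issuing from $p$, and two of these cross exactly when one point is attracting and the other repelling. Loxodromicity and the value of the weight both follow from this.

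Several ideas are borrowed. That a right twist moves all points at infinity in one direction is classical; it underlies Thurston's orderings \cite{SW} and right-veering maps \cite{HKM}. Bavard and Walker proved that a power of any loxodromic element has alternating sinks and sources on a circle \cite[Theorem 7.1.1]{BW}. We are guided by this picture, but argue in the opposite direction. Step 3 of Proposition~\ref{prop:cross} is a boundary version of the passage from one separatrix to the next in \cite{MV}. The final distance estimate is a nesting argument of the kind used by Masur and Minsky \cite{MM} and by Bavard \cite{Ba}.

\emph{Outline}. Section~\ref{sec:prelim} fixes notation and states the background we use. Section~\ref{sec:twists} contains three lemmas on lifts of curves and multitwists. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

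\subsection{The circle at infinity}
As in \cite{BW}, give $S\setminus\{p\}$ a complete hyperbolic metric of the first kind in which $p$ is a cusp. Write $S\setminus\{p\}=\HH/\Gamma$, where $\HH$ is the upper half-plane, $\infty$ lies over $p$, and the stabilizer of $\infty$ is generated by $z\mapsto z+1$. The orbit $\Gamma\infty$ is dense in the circle $\partial\HH=\R\cup\{\infty\}$. We call the increasing direction on this circle \emph{forward}.

Every lift of a homeomorphism of $\HH/\Gamma$ extends to a homeomorphism of $\HH\cup\partial\HH$; see \cite[Theorem 3.1]{CC}. If the homeomorphism preserves orientation and the lift fixes $\infty$, then the extension is increasing on $\R$ and commutes with $x\mapsto x+1$.

\subsection{Multicurves}
A \emph{multicurve} is a locally finite family of disjoint, pairwise non-isotopic, essential simple closed curves. Let $\alpha,\beta$ be as in Theorem~\ref{thm:main}. We call the lifts of their curves to $\HH$ \emph{$\alpha$-lines} and \emph{$\beta$-lines}. The lines form a locally finite family which misses a horoball at each point of $\Gamma\infty$.

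The stabilizer of a line $c$ is generated by a hyperbolic element, whose fixed points $l(c)<r(c)$ in $\R$ are the endpoints of $c$. Distinct lines of the same family are disjoint and share no endpoint. By minimal position, an $\alpha$-line and a $\beta$-line meet at most once \cite[\S1.2.4]{FM}, and if they meet, their endpoints are linked.

\subsection{The loop graph and the weight}
For $x\in\R$, let $\rho(x)$ be the projection to $S\setminus\{p\}$ of the geodesic from $\infty$ to $x$. It is a \emph{loop} if it is simple and $x\in\Gamma\infty$. If $x\notin\Gamma\infty$, then $\rho(x)$ determines $x$ modulo $\Z$.

We say that $x$ \emph{crosses} $y$ if $\rho(x)$ and $\rho(y)$ have a transverse intersection. Equivalently,
\[
\text{some lift of $\rho(x)$ has real endpoints $u,v$ with } u<y<v .
\]
This relation is symmetric, is open in $\R^2$, and depends only on $x$ and $y$ modulo $\Z$. Let $\Phi$ be a lift, fixing $\infty$, of a representative of $\phi\in\MCG(S;p)$. Since $\Phi$ normalizes $\Gamma$, it sends the endpoints of each lift of $\rho(x)$ to those of a lift of $\rho(\Phi x)$. Hence $x$ crosses $y$ if and only if $\Phi x$ crosses $\Phi y$.

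The vertices of the \emph{completed ray graph} $\mathcal R(S;p)$ are the simple geodesics $\rho(x)$, that is, those for which $x$ does not cross itself. Distinct vertices $\rho(x),\rho(y)$ are adjacent when $x$ does not cross $y$, and $\phi$ acts by $\rho(x)\mapsto\rho(\Phi x)$. The \emph{loop graph} $L(S;p)$ is the subgraph spanned by the loops, with its own path metric $d$.

\begin{theorem}[Bavard--Walker \cite{BW}]\label{thm:BW}
The graph $L(S;p)$ is connected, Gromov-hyperbolic and of infinite diameter. The components of $\mathcal R(S;p)$ that contain no loop are cliques, and they are in $\MCG(S;p)$-equivariant bijection with the points of the Gromov boundary of $L(S;p)$.
\end{theorem}

These components are the \emph{cliques of high-filling rays}. An element $\phi$ is \emph{loxodromic} if $\lim_n d(\ell,\phi^n\ell)/n>0$ for a loop $\ell$; the limit exists by subadditivity. Such an element fixes exactly two boundary points, so it preserves exactly two cliques of high-filling rays. Their common cardinality is its \emph{weight}. We need the description of the boundary only to make sense of this definition.

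\section{Multitwists on the circle at infinity}\label{sec:twists}

Represent $T_\alpha$ by a homeomorphism that preserves each curve of $\alpha$ and is supported in thin disjoint annuli around these curves, away from $p$. The $\alpha$-lines cut $\HH$ into \emph{chambers}, whose adjacency graph is a tree. For a chamber $R$, let $A_R$ be the lift of $T_\alpha$ that is the identity on the part of $R$ outside the lifted annuli. If $R$ and $R'$ are adjacent along the line $a$, then by the definition of a Dehn twist
\begin{equation}\label{eq:wall}
A_R=g\,A_{R'},\qquad\text{where $g$ generates the stabilizer of $a$.}
\end{equation}
The direction in which $g$ moves the arc of $\partial\HH$ on the $R'$ side of $a$ depends only on the handedness of the twist. After conjugating by $z\mapsto-\bar z$ if necessary, we may assume that it is forward for right twists.

\begin{lemma}\label{lem:forward}
Let $a$ be a boundary line of the chamber $R$. Then $A_R$ fixes the endpoints of $a$, and on each of the two arcs between them it moves every point weakly forward.
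\end{lemma}

\begin{proof}
The map $A_R$ fixes pointwise one edge of the lifted annulus around $a$, so it fixes the endpoints of $a$. By density it is enough to prove the second assertion for $z\in\Gamma\infty$. Let $R=R_0,\dots,R_n$ be the shortest chain of chambers from $R$ to the chamber containing a horoball at $z$. If $n=0$, then $A_R$ fixes $z$. Otherwise, let $I_i$ be the arc cut off, on the side of $R_i$, by the line between $R_{i-1}$ and $R_i$. Then $z\in I_n\subset\dots\subset I_1$. Since $A_{R_n}$ fixes $z$, equation \eqref{eq:wall} gives $A_R(z)=\gamma_1\cdots\gamma_n(z)$, where $\gamma_i$ preserves $I_i$ and moves its points forward. So $A_R$ moves $z$ forward inside $I_1$, and $I_1$ is contained in one of the two arcs determined by $a$.
\end{proof}

Let $A=A_R$ for the chamber $R$ containing a horoball at $\infty$. Everything above applies to $\beta$ and $T_\beta^{-1}$ with ``backward'' in place of ``forward''; let $B$ be the corresponding lift of $T_\beta^{-1}$. Both $A$ and $B$ fix $\infty$.

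\medskip
\noindent\textbf{Frames}. The key to the proof is an integer that is increased by both $A$ and $B$.

\begin{definition}
Let $K=[x,y]\subset\R$ with $x<y$. A \emph{frame} of $K$ is a pair $(a,b)$, consisting of an $\alpha$-line and a $\beta$-line, such that
\[
l(a)<l(b)\leq x<y\leq r(a)<r(b).
\]
We write $\nu(K)$ for the number of frames of $K$.
\end{definition}

\begin{lemma}\label{lem:count}
The number $\nu(K)$ is finite. If $\nu(K)>0$, then $\nu(AK)>\nu(K)$ and $\nu(BK)>\nu(K)$.
\end{lemma}

\begin{proof}
Pick $z\in\Gamma\infty$ in the interior of $K$. Both lines of any frame meet the geodesic from $\infty$ to $z$. Outside a compact segment, this geodesic lies in horoballs that meet no line. Local finiteness therefore gives $\nu(K)<\infty$.

Fix an $\alpha$-line $a$ for which the set $Y=\{b:(a,b)\text{ is a frame of }K\}$ is non-empty. Let $R,R'$ be the chambers adjacent to $a$. By \eqref{eq:wall} we can write $A=hA_R=hgA_{R'}$ with $h\in\Gamma$. Let $b\in Y$. By Lemma~\ref{lem:forward}, $A_R(K)\subset[l(b),r(a)]$, and $A_R(\infty)$ is either $\infty$ or less than $l(a)$. Thus
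\[
A_R(\infty),\quad l(a),\quad l(b),\quad A_R(K),\quad r(a),\quad r(b)
\]
occur in this cyclic order. The element $h$ sends $A_R(\infty)$ to $\infty$ and $A_R(K)$ to $AK$, so $(ha,hb)$ is a frame of $AK$. The same argument with $A_{R'}$ shows that $(hga,hgb)$ is a frame of $AK$.

Since $ha=hga=A(a)$, at least $|Y\cup gY|$ frames of $AK$ have first entry $A(a)$. Moreover $|Y\cup gY|>|Y|$, because the points $l(b)$, $b\in Y$, have infinite orbits under $g$. Summing over $a$ gives $\nu(AK)>\nu(K)$.

Reflecting $\R$ and exchanging $\alpha$ with $\beta$ preserves the definition of a frame and turns the statement for $A$ into the statement for $B$.
\end{proof}

\noindent\textbf{The polygon around $p$}. Let $D$ be the $2m$-gon containing $p$, and let $P$ be the component of the preimage of $D\setminus\{p\}$ that contains a horoball at $\infty$. Its stabilizer is that of $\infty$. Its consecutive sides lie on lines $c_k$, $k\in\Z$, which are $\alpha$-lines for $k$ even and $\beta$-lines for $k$ odd. Put $l_k=l(c_k)$ and $r_k=r(c_k)$. Let $g_k$ be the generator of the stabilizer of $c_k$ with attracting fixed point $r_k$. See Figure~\ref{fig:chain}.

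\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\draw (-1.7,0)--(7.7,0);
\draw[red,dashed,thick] (1.4,0) arc (0:180:1.4);
\draw[blue,thick] (3.4,0) arc (0:180:1.4);
\draw[red,dashed,thick] (5.4,0) arc (0:180:1.4);
\draw[blue,thick] (7.4,0) arc (0:180:1.4);
\node[above] at (0,1.4) {$c_{k-1}$};
\node[above] at (2,1.4) {$c_k$};
\node[above] at (4,1.4) {$c_{k+1}$};
\node[above] at (6,1.4) {$c_{k+2}$};
\node at (3,2) {$P$};
\draw[line width=2.2pt] (0.6,0)--(1.4,0) (2.6,0)--(3.4,0) (4.6,0)--(5.4,0);
\node[above] at (1,0) {\small $J_{k-1}$};
\node[above] at (3,0) {\small $J_k$};
\node[above] at (5,0) {\small $J_{k+1}$};
\node[below] at (0.6,0) {\small $l_k$};
\node[below] at (1.4,-0.06) {\small $r_{k-1}$};
\node[below] at (2.6,0) {\small $l_{k+1}$};
\node[below] at (3.4,-0.06) {\small $r_k$};
\node[below] at (4.6,0) {\small $l_{k+2}$};
\node[below] at (5.4,-0.06) {\small $r_{k+1}$};
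\end{tikzpicture}
\caption{The lines bounding $P$ and the intervals $J_k=[l_{k+1},r_k]$.}
\label{fig:chain}
\end{figure}

\begin{lemma}\label{lem:chain}
After reversing the numbering if necessary, for every $k$ we have
\[
l_k<r_{k-1}<l_{k+1}<r_k,\qquad c_{k+2m}=c_k+1,\qquad g_k(r_{k-1})\geq l_{k+1}.
\]
\end{lemma}

\begin{proof}
The lines $c_{k-1}$ and $c_{k+1}$ meet $c_k$ at the two ends of a side of $P$. They are therefore distinct, and hence disjoint. Both touch $P$, so neither separates the other from $\infty$. Thus the intervals $[l_{k-1},r_{k-1}]$ and $[l_{k+1},r_{k+1}]$ are disjoint. By linking, each contains exactly one endpoint of $c_k$, in its interior. It follows that the sequence $(l_k)$ is monotone, and we number the sides so that it increases. This gives the first assertion. The second follows because $D$ has $2m$ sides.

The line $g_k(c_{k-1})$ meets $c_k$ and has the endpoint $g_k(r_{k-1})>r_{k-1}$. If this endpoint were less than $l_{k+1}$, the line would lie between $c_{k-1}$ and $c_{k+1}$, as all three belong to one family. It would then pass through the interior of a side of $P$, which is impossible.
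\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replace $T_\alpha$ by $A$ and $T_\beta^{-1}$ by $B$ in the word defining $f$. This gives a lift $F$ of $f$ that fixes $\infty$. We first find the fixed points of $F$ in $\R$, then decide which of them cross, and finally deduce the theorem. We use the following \emph{symmetry}: exchanging $\alpha$ with $\beta$ and $f$ with $f^{-1}$ preserves the hypotheses, replaces $A,B,F$ by $B^{-1},A^{-1},F^{-1}$, and exchanges the roles of even and odd indices.

\subsection{Fixed points}
By Lemma~\ref{lem:forward} and \eqref{eq:wall}, we have $B(x)\leq x\leq A(x)$ for all $x\in\R$, and
\begin{equation}\label{eq:AB}
\begin{aligned}
&\text{for $k$ even, $A$ fixes $l_k$ and $r_k$, and $A\geq g_k$ on $[l_k,r_k]$;}\\
&\text{for $k$ odd, $B$ fixes $l_k$ and $r_k$, and $B\leq g_k^{-1}$ on $[l_k,r_k]$.}
\end{aligned}
\end{equation}
By Lemma~\ref{lem:chain}, the intervals $J_k=[l_{k+1},r_k]$ are disjoint, appear in increasing order, and satisfy $J_{k+2m}=J_k+1$.

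\begin{proposition}\label{prop:fixed}
The map $F$ has exactly one fixed point $x_k$ in each $J_k$, and $x_{k+2m}=x_k+1$. For $x\in(x_{k-1},x_{k+1})$ and $n\to+\infty$, we have $F^n(x)\to x_k$ if $k$ is even, and $F^{-n}(x)\to x_k$ if $k$ is odd.
\end{proposition}

\begin{proof}
Let $k$ be even. Both $A$ and $B$ map each of the half-lines
\[
[r_{k-1},+\infty),\qquad [l_{k+1},+\infty),\qquad(-\infty,l_{k+2}],\qquad(-\infty,r_k]
\]
into itself. In particular, they map $J_k$ into itself. By \eqref{eq:AB} and the last inequality of Lemma~\ref{lem:chain}, $A$ maps the first half-line into the second, and $B$ maps the third into the fourth. Since both letters occur in $F$,
\begin{equation}\label{eq:trap}
F\big([r_{k-1},l_{k+2}]\big)\subset J_k .
\end{equation}
So $F$ has a fixed point in $J_k$. If it had two, the interval $K$ between them would satisfy $F(K)=K$ and would have the frame $(c_k,c_{k+1})$. Lemma~\ref{lem:count}, applied letter by letter, would give $\nu(FK)>\nu(K)$, a contradiction. By symmetry, $F$ also has exactly one fixed point in $J_k$ for $k$ odd. Uniqueness gives $x_{k+2m}=x_k+1$.

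The intervals $[r_{k-1},l_{k+2}]$ with $k$ even and the intervals $J_k$ with $k$ odd cover $\R$, so by \eqref{eq:trap} there are no other fixed points. For $k$ even, \eqref{eq:trap} also gives $F(r_{k-1})>r_{k-1}$ and $F(l_{k+2})<l_{k+2}$. Hence $F(x)>x$ on $(x_{k-1},x_k)$ and $F(x)<x$ on $(x_k,x_{k+1})$, and the convergence statements follow.
\end{proof}

\subsection{Crossings}
A cyclic permutation of the word replaces $f$ by a conjugate, which does not affect the conclusion of the theorem. So from now on we assume that $F=AF'$, where $F'$ is a positive word in $A$ and $B$. This is used only in Step 2 below.

\begin{proposition}\label{prop:cross}
The point $x_i$ crosses $x_j$ if and only if $i-j$ is odd.
\end{proposition}

\begin{proof}
\emph{Step 1: if $i-j$ is even, then $x_i$ does not cross $x_j$.} By symmetry we may take $i$ and $j$ even, possibly equal. Then $F^n(r_i)\to x_i$ and $F^n(r_j)\to x_j$. Since crossing is open and $F$-invariant, it suffices to show that $r_i$ does not cross $r_j$.

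Let $\sigma_k$ be a path that runs from $\infty$ through $P$ to its side on $c_k$, and then along $c_k$ to $r_k$. Suppose that, for some $\gamma\in\Gamma$, the points $\gamma\infty$ and $\gamma r_i$ are real and lie on opposite sides of $r_j$. Then $\gamma\sigma_i$ meets $\sigma_j$. The regions $P$ and $\gamma P$ are disjoint and meet no line, so the $\alpha$-lines $\gamma c_i$ and $c_j$ meet, and hence coincide. As $\gamma r_i\neq r_j$, we get $\gamma r_i=l_j$ and $\gamma l_i=r_j$. Since $\gamma$ preserves cyclic order, $\gamma\infty\in(l_j,r_j)$. So $\gamma\infty$ and $\gamma r_i$ are both less than $r_j$, a contradiction.

\smallskip
\emph{Step 2: if $k$ is even, then $x_{k-1}$ crosses $x_k$.} We have $F'(x_k)\in J_k$, so $l_k\leq x_{k-1}<F'(x_k)\leq r_k$. By \eqref{eq:AB},
\[
g_k(x_{k-1})<g_k(F'x_k)\leq A(F'x_k)=x_k\leq r_k<g_k(\infty).
\]
The two outer terms are the real endpoints of a lift of $\rho(x_{k-1})$.

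\smallskip
\emph{Step 3: if $i$ and $k$ are even and $x_i$ crosses $x_{k+1}$, then $x_i$ crosses $x_{k-1}$.} By assumption, a lift of $\rho(x_i)$ has endpoints $u<x_{k+1}<v$. By Step 2, a lift of $\rho(x_{k-1})$ has endpoints $s<x_k<t$. Step 1 forces $u\geq x_k$ and $t\leq x_{k+1}$. Hence $F^n(u)\to x_k$, and for large $n$
\[
s<F^n(u)<t\leq x_{k+1}<F^n(v).
\]
Since $F$ fixes $x_i$, the points $F^n(u)$ and $F^n(v)$ are again the endpoints of a lift of $\rho(x_i)$. They are linked with $s$ and $t$, so $x_i$ crosses $x_{k-1}$.

\smallskip
Let $i$ be even. By Steps 2 and 3, $x_i$ crosses $x_{i-1},x_{i-3},x_{i-5},\dots$. Modulo $\Z$, these are all the points $x_j$ with $j$ odd.
\end{proof}

\subsection{End of the proof}
Put $E^+=\{x_k:k\text{ even}\}$ and $E^-=\{x_k:k\text{ odd}\}$. Each of these sets consists of $m$ classes modulo $\Z$.

\smallskip
\emph{The two cliques}. By Proposition~\ref{prop:cross}, $\rho(E^+)$ and $\rho(E^-)$ are two different cliques in $\mathcal R(S;p)$, and $f$ preserves both. Let $x\in E^+$ and $y\in\R\setminus E^+$. By Proposition~\ref{prop:fixed}, $F^{-n}(y)$ converges to a point of $E^-$, and this point crosses $x$. So $F^{-n}(y)$ crosses $x$ for large $n$, and therefore $y$ crosses $F^n(x)=x$.

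Thus $\rho(E^+)$ is a whole component of $\mathcal R(S;p)$. It contains no loop, because it is finite while $L(S;p)$ is infinite and connected. So it is a clique of high-filling rays with exactly $m$ elements. The same argument with $F^{-1}$ in place of $F$ applies to $\rho(E^-)$.

\smallskip
\emph{Linear growth}. Fix a loop $\ell=\rho(z)$. We have just seen that $z\notin E^+\cup E^-$. Let $U^\pm$ be the open $\varepsilon$-neighbourhood of $E^\pm$. Since crossing is open and $\Z$-periodic, we can choose $\varepsilon>0$ so that every point of $U^+$ crosses every point of $U^-$, and so that $z\notin U^+\cup U^-$. By Proposition~\ref{prop:fixed}, monotonicity and periodicity, some power $G=F^q$, $q\geq1$, maps $\R\setminus U^-$ into $U^+$. For every $j$ it follows that
\begin{equation}\label{eq:nest}
\text{if $x\in G^{j}(U^+)$ and $y$ does not cross $x$, then $y\in G^{j-1}(U^+)$.}
\end{equation}
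Indeed, $G^{-j}(y)$ does not cross $G^{-j}(x)\in U^+$, so it lies outside $U^-$, and $G$ maps it into $U^+$.

Suppose that $d(\ell,f^{q(n+1)}\ell)\leq n$ for some $n\geq1$. Then there is a sequence
\[
z=z_0,\ z_1,\ \dots,\ z_n=G^{n+1}(z),
\]
with repetitions allowed, in which consecutive terms do not cross. Since $z\notin U^-$, we have $z_n\in G^n(U^+)$. Applying \eqref{eq:nest} $n$ times gives $z\in U^+$, a contradiction. Hence
\[
\lim_{n\to\infty}\frac{d(\ell,f^n\ell)}{n}\geq\frac1q ,
\]
and $f$ is loxodromic. The two cliques of high-filling rays that it preserves are $\rho(E^+)$ and $\rho(E^-)$, so its weight is $m$. \qed

\end{document}
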